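# Stable superflow past obstacles in one-, two- and three-dimensional supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the solid phase of the Gross-Pitaevskii equation with a nonlocal repulsion carries a steady, vortex-free current past an obstacle in one, two and three dimensions. The result holds at every interaction strength, for barriers of any height and width and for impenetrable bodies. It assumes nothing about the crystal structure. In a channel of length $L$ and width $W$, every current density up to $cW^{\alpha-1}$ is realized, with $c,\alpha>0$ independent of $L$ and $W$. These flows are nonlinearly stable and are protected by an energy barrier that is also independent of the system size. We further derive the Josephson relation for a high planar barrier and a size-independent lower bound on the superfluid fraction.

## I. INTRODUCTION

A supersolid combines a spontaneous density modulation with superfluid transport. The idea goes back to Andreev and Lifshitz, Chester, and Leggett [1,2]. Such states are now studied in dipolar gases, where their superfluid fraction has been measured [3]. The standard continuum model is the Gross-Pitaevskii (GP) equation with a finite-range repulsion, used by Pomeau and Rica [4]. Its modulated ground states have nonclassical rotational inertia [4–6].

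It has been less clear whether these states can carry a current past an obstacle. Pomeau and Rica concluded that in two dimensions they cannot. Kunimi, Nagai and Kato [7] found numerically that in one dimension they can. They obtained steady currents and a Josephson relation in systems 40 and 50 interaction ranges long, and left open both higher dimensions and the conflict with Ref. [4]. Later numerical work treated the flowing two-dimensional crystal without an obstacle [8] and a dipolar ring with a rotating weak link [9]. Reference [8] also mentions unpublished calculations in which a current survives an obstacle.

The rigorous results known to us do not settle the question. For a contact interaction, steady flows past obstacles have been constructed in one dimension [10–12] and in the plane [13], but these constructions use a uniform background. For the nonlocal model, Aftalion, Blanc and Jerrard [14] proved nonclassical rotational inertia under slow rotation. Lewin and Nam [15] proved uniform bounds on positive solutions and the existence of a transition to a modulated phase. Neither work treats a finite current past an obstacle.

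In this paper we construct such currents in dimensions $D=1,2,3$ and prove that they are stable. The threshold current does not decrease with the length of the system, so steady flows also exist in infinitely long channels. For $D=1$ this proves the superflow found in Ref. [7], at all couplings. For $D=2,3$ it covers both a planar junction and flow around a hard disk or sphere.

Section II defines the model and explains the method. Section III treats steady flow, its density modulation, the Josephson effect, persistent currents and the Hess-Fairbank effect. Section IV discusses the scope of the results, and Sec. V concludes. The longer proofs are in the appendices.

## II. MODEL AND METHOD

We set $\hbar=m=1$ and write $x=(x_1,y)$. The torus $\mathbb T$ has period $L$ in $x_1$ and period $W\le L$ in each component of $y$. We identify functions on $\mathbb T$ with periodic functions on $\mathbb R^D$. For $D=1$, "$W$ large" means "$L$ large", and all powers of $W$ are to be read as 1.

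The interaction $V$ is even and satisfies
$$V_0\,\mathbf 1_{|x|<1}\le V(x)\le V_1(1+|x|)^{-s},\qquad V_0>0,\quad s>D .$$
This includes the soft core $V=V_0\mathbf 1_{|x|<1}$ of Refs. [4,7] and the Rydberg-dressed potential proportional to $(1+|x|^6)^{-1}$.

The obstacle has two parts, either of which may be absent.

- The first is a measurable potential $0\le U\le U_0$ supported in $|x_1|\le d/2$.
- The second, for $D\ge2$, is an impenetrable compact body $K$ with smooth boundary and connected complement.

Fix $R_0>1+d/2$ with $K\subset B(0,R_0-1)$. Put $\Omega=\mathbb T\setminus K$ and $\delta(x)=\min\{1,\operatorname{dist}(x,K)\}$, with $\delta=1$ if $K$ is empty.

A *state* is an $H^1$ function that vanishes on $\partial K$, is periodic in $y$, and satisfies
$$\psi(x_1+L,y)=e^{iqL}\psi(x_1,y),\qquad \int_\Omega|\psi|^2=N=n|\mathbb T| .$$
Its energy and mean current density are
$$E[\psi]=\int_\Omega \tfrac12|\nabla\psi|^2+U|\psi|^2+\tfrac12(V*|\psi|^2)|\psi|^2,\qquad J=\frac1{|\mathbb T|}\int_\Omega\operatorname{Im}\bar\psi\,\partial_1\psi .$$
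With $H_\psi=-\frac12\Delta+U+V*|\psi|^2$, the GP equation is $i\partial_t\Psi=H_\Psi\Psi$. A steady flow is a solution of
$$H_\psi\psi=\mu\psi. \tag{1}$$

The constants $c,C,\dots$ depend only on $D,V,n,U_0,d,K$. Except in Sec. III C, we assume $W\ge W_0$, where $W_0$ is a sufficiently large constant of this kind. An unlabelled norm is the $L^2(\Omega)$ norm.

Define $\mu_\psi=\langle\psi,H_\psi\psi\rangle/N$. Every state satisfies
$$\mu_0:=nV_0|B_{1/2}|\le\mu_\psi\le 2E[\psi]/N. \tag{2}$$
The lower bound follows from $\mathbf 1_{B_1}\ge \mathbf 1_{B_{1/2}}*\mathbf 1_{B_{1/2}}/|B_{1/2}|$ and the Cauchy-Schwarz inequality.

Minimizing $E$ over all states would unwind the phase and destroy the current. We therefore write $\psi=Ae^{i\varphi}$ and cap the local velocity. Say that $\varphi$ has *slope* $q$ if $\varphi-qx_1$ is periodic. Fix $0<p\le\sqrt{\mu_0}$, and for $|q|\le p$ define
$$e(q)=\min\Big\{E[Ae^{i\varphi}]:\ A\ge0,\ \|A\|^2=N,\ \varphi\text{ has slope }q,\ |\nabla\varphi|\le p\Big\}. \tag{3}$$
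We will show that the cap is never reached, so that minimizers solve (1). Imposing and then removing a velocity cutoff is an old device in subsonic gas dynamics [16].

The minimum in (3) is attained. Along a subsequence of a minimizing sequence, $A_j$ converges weakly in $H^1$ and strongly in $L^2$, and $\nabla\varphi_j$ converges weak-$*$ in $L^\infty$. Hence $A_j\nabla\varphi_j$ converges weakly in $L^2$, and $E$ is lower semicontinuous. Let $\mathcal M_q$ be the set of minimizers.

The trial state proportional to $\delta e^{iqx_1}$ gives $e(q)\le CN$. By (2), there is a constant $\mu_1$ such that $\mu_\psi\le\mu_1$ whenever $E[\psi]\le e(q)+1$.

Two estimates remove the cap. The first adapts the bounds of Lewin and Nam [15] to a flow with an obstacle. Hölder norms are taken over pairs of points at distance at most 1.

**Lemma 1.** *Let $A\ge0$ be a nonzero periodic $H^1$ solution, vanishing on $\partial K$, of*
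$$-\tfrac12\Delta A+(Q+U+V*A^2-\mu)A=0, \tag{4}$$
*where $|Q|\le\mu_0/2$ and $\mu_0\le\mu\le\mu_1$. Then $A/\delta\ge c_1>0$ and $\|A/\delta\|_{C^{1/2}}\le C_1$.*

Call a periodic amplitude $A\in H^1$ *regular* if
$$\|A\|^2=N,\qquad A/\delta\ge c_1/2,\qquad \|A/\delta\|_{C^{1/2}}\le2C_1 .$$
For such $A$, let $\varphi_A$ minimize $\int A^2|\nabla\varphi|^2$ among all phases of slope $q$, with no cap. This is the usual variational problem for the superfluid fraction [2,5]. Its solution is unique up to a constant and satisfies $\nabla\cdot(A^2\nabla\varphi_A)=0$.

**Lemma 2.** *There are constants $C_2\ge1$ and $\alpha\in(0,1)$ such that, for every regular $A$,*
$$|\nabla\varphi_A|\le C_2W^{1-\alpha}|q| .$$
*For $q\ne0$, the current of $Ae^{i\varphi_A}$ satisfies $c\le J/q\le n$.*

The lemmas are proved in Appendices A and B. We define
$$q_*=\frac{p}{2C_2}\,W^{\alpha-1}.$$

Let $\mathcal G_q$ be the set of vortex-free states $Ae^{i\varphi}$ with $A$ regular and with $\varphi$ continuous on $\overline\Omega$ and of slope $q$. For $|q|\le q_*$, Lemma 2 makes $\varphi_A$ admissible in (3). The equation for $\varphi_A$ therefore gives, on $\mathcal G_q$,
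$$E[Ae^{i\varphi}]=E[Ae^{i\varphi_A}]+\tfrac12\|A\nabla(\varphi-\varphi_A)\|^2\ \ge\ e(q)+\tfrac12\|A\nabla(\varphi-\varphi_A)\|^2. \tag{5}$$

The map $\psi\mapsto\psi/\delta$ is continuous from $C^{1,1/2}$ functions vanishing on $\partial K$ to $C^{1/2}$. Consequently, among states with the $C^{1,1/2}$ topology, $\mathcal G_q$ is closed. An element whose amplitude obeys the stronger bounds of Lemma 1 is an interior point. Indeed, for a nearby state $\psi'$, the periodic function $\psi'e^{-i\varphi}/\delta$ is $C^{1/2}$-close to $A/\delta$.

## III. RESULTS

### A. Steady flow past an obstacle

**Theorem 1.** *Let $L\ge W\ge W_0$ and $|q|\le q_*$. Every $\psi=Ae^{i\varphi}\in\mathcal M_q$ solves (1) and satisfies*
$$c_1\delta\le A\le C_1\delta,\qquad |\nabla\varphi|\le C_2W^{1-\alpha}|q| .$$
*For $q\neq0$ its current obeys $c\le J/q\le n$. Moreover, every current density*
$$|J|\le c'\,W^{\alpha-1} \tag{6}$$
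*is carried by one of these solutions.*

*Proof.* Varying $A$ at fixed $\varphi$ gives (4) with $Q=\frac12|\nabla\varphi|^2\le\mu_0/2$ and $\mu=\mu_\psi$. By Lemma 1, $A$ is regular. Since $E[\psi]=e(q)$, Eq. (5) forces $\varphi=\varphi_A$ up to a constant. Equation (4) and $\nabla\cdot(A^2\nabla\varphi)=0$ are the real and imaginary parts of (1). Lemma 2 gives the remaining bounds, and in particular $|\nabla\varphi|\le p/2$.

To prescribe a current $J_0$, minimize $E-|\mathbb T|J_0q$ over the pairs in (3) and over $|q|\le q_*$. This is the fixed-current functional of Refs. [7,10]. A minimizer exists as before and belongs to $\mathcal M_q$ for its own $q$.

Since $|\nabla\varphi|\le p/2$, the cap allows the variation $\varphi\to\varphi+\epsilon x_1$, $q\to q+\epsilon$. Its derivative is $|\mathbb T|(J-J_0)$. If $q=q_*$, minimality gives $J_0\ge J\ge cq_*$, and similarly $q=-q_*$ gives $J_0\le -cq_*$. For $|J_0|<cq_*$, the minimizing $q$ is therefore interior and $J=J_0$. ∎

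All bounds are uniform in $L$. We may thus fix $W$ and $J$ and let $L\to\infty$. By the local estimates of Appendix A, a subsequence converges locally in $C^1$, and the convolution converges by dominated convergence. The limit solves (1) in an infinitely long channel with a single obstacle and carries the current $J$.

For a planar barrier, periodic repetition in $y$ then gives a solution in the whole of $\mathbb R^D$ with nonzero mean current density.

### B. Density modulation of the flowing state

We next check that the current does not flow by melting the solid. Let $\hat V(k)=\int Ve^{-ik\cdot x}dx$, and let
$$n_c=\inf_{\hat V(k)<0}\frac{|k|^2}{4|\hat V(k)|}$$
be the density at which the roton gap of the liquid closes. For the one-dimensional soft core, $n>n_c$ is the condition $g>g_c\approx21.05$ of Refs. [6,7].

**Theorem 2.** *The constants $p$ and $W_0$ can be chosen so that the following hold for all flows in Theorem 1, with constants $\eta,R_1>0$.*

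*(i) Suppose that some smooth periodic amplitude of mean density $n$ has lower energy per volume than the uniform liquid. This is the case if $n>n_c$. Then the Fourier coefficients $\rho_k=|\mathbb T|^{-1}\int A^2e^{-ik\cdot x}$ satisfy*
$$\sum_{\hat V(k)<0}|\rho_k|^2\ge\eta .$$

*(ii) Suppose that $\mu_0>n_c\hat V(0)$, which for the soft core means $n>2^Dn_c$. Then $\max A-\min A\ge\eta$ on every ball of radius $R_1$ that avoids the slab $|x_1|\le R_0$ and its periodic images.*

Part (i) gives macroscopic weight at roton wave vectors throughout the solid phase. Part (ii) extends to flowing states a property proved for ground states in Ref. [15].

*Proof.* (i) The liquid has energy density $e_{\rm liq}=n^2\hat V(0)/2$. The density $n(1+\epsilon\cos k\cdot x)$ changes this by
$$\tfrac14n^2\epsilon^2\big[|k|^2/4n+\hat V(k)\big]+O(\epsilon^4),$$
which is negative for suitable $k$ and $\epsilon$ if $n>n_c$.

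Suppose a periodic amplitude has energy density $e_{\rm liq}-2\gamma$ with $\gamma>0$. Cut it off near the obstacle slab and near the faces of the box, normalize it, and multiply by $e^{iqx_1}$. For large $W_0$ and small $p$, this gives $e(q)\le|\mathbb T|(e_{\rm liq}-\gamma)$. On the other hand, dropping nonnegative terms gives
$$E/|\mathbb T|\ge e_{\rm liq}-\tfrac12\hat V(0)\sum_{\hat V(k)<0}|\rho_k|^2 .$$
The claim follows with $\eta=2\gamma/\hat V(0)$.

(ii) Choose $p^2\le\mu_0-n_c\hat V(0)$. For smooth, compactly supported $\sigma$ with $\int\sigma=0$, the variation $A^2\to A^2+\epsilon\sigma$ at fixed $\varphi$ gives, at second order,
$$\tfrac14\int A^2\big|\nabla(\sigma/A^2)\big|^2+\int(V*\sigma)\sigma\ge0. \tag{7}$$

If the claim fails, there are flows in boxes with $W\ge4j$ and obstacle-free balls of radius $j\to\infty$ on which the oscillation of $A$ tends to zero. After translation, a subsequence converges locally in $C^1$ to a constant $\bar A>0$. The weak limit of (4) gives $\hat V(0)\bar A^2\ge\mu_0-p^2/2$, so $\bar A^2>n_c$.

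Thus $|k|^2/4\bar A^2+\hat V(k)<0$ for some $k$. A long wave packet $\sigma$ with this wave vector and zero mean violates the limit of (7). ∎

### C. Josephson effect

Take $K$ empty and $U=U_0\mathbf 1_{|x_1|<d/2}$. Fix $L$, $W$ and the twist $\Theta=qL$, and let $\kappa=\sqrt{2U_0}\to\infty$.

Let $\mathcal D$ be the set of nonnegative ground states when the barrier is replaced by hard walls. The interaction still acts across the walls. For $A\in\mathcal D$, the normal derivatives
$$\beta_\pm(y)=\pm\partial_1A(\pm d/2,y)$$
are positive by the Hopf lemma. Define their overlap by
$$\Gamma(A)=W^{1-D}\int\beta_-\beta_+\,dy .$$

**Theorem 3.** *For each $\kappa$, let $\psi$ minimize $E$ among all states with twist $\Theta$. Every sequence $\kappa\to\infty$ has a subsequence along which $|\psi|$ converges in $L^2$ to some $A\in\mathcal D$, the phase difference across the barrier tends to $\Theta$, and*
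$$J=\frac2\kappa\,e^{-\kappa d}\big[\Gamma(A)\sin\Theta+o(1)\big]. \tag{8}$$

The proof is in Appendix C. The amplitude has the form of Bardeen's tunneling matrix element [17].

If the hard-wall ground state is unique up to translations in $y$ and reflections, then $\Gamma$ takes a single value. In that case (8) is the law $J=J_c\sin\Theta$ observed in Ref. [7], now in every dimension and for every barrier width, with $J_c=2\Gamma e^{-\kappa d}/\kappa$. Without uniqueness, the limiting coefficient lies between the smallest and largest values of $\Gamma$ on $\mathcal D$.

### D. Persistent current in a static ring

A static ring requires $qL=2\pi M$ with an integer $M$. Theorem 1 provides flows for all $|M|\le cLW^{\alpha-1}$. The following theorem shows that they cannot decay. It holds for every $|q|\le q_*$, quantized or not.

**Theorem 4.** *There is a constant $E_b>0$, independent of $L$, $W$ and $q$, with the following property. Suppose a state $\psi$ is joined to $\mathcal M_q$ by an $H^1$-continuous path of states along which $E\le e(q)+E_b$. Then $E[\psi]\ge e(q)$, and there is a vortex-free state $\chi\in\mathcal G_q$ with*
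$$E[\chi]\le E[\psi],\qquad \|\psi-\chi\|^2\le\tfrac12\big(E[\psi]-e(q)\big). \tag{9}$$
*Moreover, $\mathcal M_q$ is orbitally stable: a GP solution with $N$ particles that starts sufficiently close to $\mathcal M_q$ in $H^1$ remains arbitrarily close to it for all times.*

The proof is in Appendix D. Paths may contain vortices and arbitrary deformations of the lattice. Every route to a state of lower energy must therefore climb by more than $E_b$, however large the system is.

Real-time evolution conserves $E$ and $N$, so it preserves the hypothesis of the theorem. Write $\chi=Ae^{i\varphi}$. By (5), (9) and the Cauchy-Schwarz inequality, the current of $\psi$ differs from that of $Ae^{i\varphi_A}$ by at most $C(E_b/|\mathbb T|)^{1/2}$. Up to this error, the current stays between $cq$ and $nq$ for all time.

### E. Hess-Fairbank effect and superfluid fraction

Let the obstacle move around the ring with velocity $v$. As explained in Ref. [7], a Galilean transformation turns this into the static problem with $q=-v$. The total momentum is $P=Nv+J|\mathbb T|$. For $0<|v|\le q_*$, Theorem 1 gives
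$$f_s=\frac{Nv-P}{Nv}=\frac J{nq}\ge\frac cn>0, \tag{10}$$
uniformly in both $L$ and $W$.

At fixed $L,W$ and sufficiently small $v$, these flows are the true ground states in the moving frame. To see this, let $q\to0$ and take unconstrained minimizers $\psi_q$. By elliptic regularity, subsequences of $e^{-iqx_1}\psi_q$ converge in $C^{1,1/2}$ to ground states with $q=0$. Up to a constant phase, these are positive solutions of (4) with $Q=0$, so they obey Lemma 1. Hence $\psi_q\in\mathcal G_q$ for small $q$, and (5) gives $\psi_q\in\mathcal M_q$.

Equation (10) thus bounds the equilibrium superfluid fraction away from zero in the thermodynamic limit, with the obstacle present.

## IV. DISCUSSION

Reference [7] suggested that a two-dimensional supersolid might support a current through a plate but not around a disk. Theorems 1 and 4 exclude this possibility, since both obstacles admit stable steady flows in every sufficiently large box. The negative conclusion of Ref. [4] therefore does not hold as a general statement about the model.

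In our solutions, the density pattern is at rest relative to the obstacle and the condensate flows through it. The theorems do not rule out dissipation when the pattern itself is dragged past the obstacle, or when the current is larger.

The bound (6) decreases with the width. The reason is that an arbitrary density pattern can focus the current, and we assume nothing about the pattern. Because $\alpha>0$, a square or cubic box still supports winding numbers up to $cL^\alpha$. We expect the width dependence to disappear for a perfect crystal, but we have not proved this. Flow at a fixed current density around a single body in the infinite plane or in infinite space therefore remains open.

The thresholds are lower bounds with non-optimal constants, and they do not identify the bifurcation at the critical current. Theorem 2 establishes modulation, but not exact periodicity. Theorem 3 is a limit at fixed system size. All results concern the mean-field equation and leave out thermal and quantum phase slips.

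## V. CONCLUSION

The nonlocal GP supersolid carries stable currents past penetrable and impenetrable obstacles in one, two and three dimensions. The threshold current has a lower bound independent of the channel length. The decay barrier and the superfluid fraction have lower bounds independent of both length and width. A high planar barrier gives the Josephson relation, with an amplitude determined by the hard-wall ground state.

## APPENDIX A: BOUNDS ON THE AMPLITUDE

We use the following standard estimates [18].

**(F1)** Let $w,h$ be bounded, and let $u$ solve $-\Delta u+wu=h$ with $u=0$ on $\partial K$. For each $\nu<1$, the $C^{1,\nu}$ norm of $u$ on a unit ball is bounded by a constant times the sum of $\sup|h|$ and the $L^2$ norm of $u$ on the doubled ball. The analogous bound holds for the heat equation on space-time cylinders, and the supremum bound holds for nonnegative subsolutions. For $h=0$ and $u\ge0$, the Harnack inequality and the Hopf lemma hold. All constants depend only on $\nu$, $\sup|w|$ and the geometry.

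**(F2)** If $\nabla\cdot(a\nabla u)=0$ in a ball of radius $r$, with $a$ measurable and uniformly elliptic, then $|u|\le Cr^{-D/2}\|u\|_{L^2}$ on the half ball. If $u\ge0$, then also $\sup u\le C\inf u$ there.

**(F3)** In any dimension, suppose that $a\in C^{1/2}$ is uniformly elliptic and $\nabla\cdot(a\nabla u)=h$ in a fixed ball. Then $u\in C^1$, and $|\nabla u|\le C(\|u\|_{L^2}+\sup|h|)$ on the half ball.

*Proof of Lemma 1.* Extend $A$ by zero in $K$. Let $m=\max_z\int_{B(z,1/2)}A^2$, attained at $z$. Let $\zeta$ be a cutoff equal to 1 on $B(z,1/2)$ and supported in $B(z,1)$. Testing (4) with $\zeta^2A$ gives
$$V_0m^2\le\int(V*A^2)\zeta^2A^2\le\int\big[(\mu+|Q|)\zeta^2+\tfrac12|\nabla\zeta|^2\big]A^2\le Cm .$$
Hence $m\le C$, and $V*A^2\le C$ by the decay of $V$. Now (F1) gives $\|A\|_{C^{1,1/2}}\le C$. Since $A$ vanishes on $\partial K$, this implies $\|A/\delta\|_{C^{1/2}}\le C_1$.

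By the Harnack inequality, $A>0$ in $\Omega$. For $\zeta$ compactly supported away from $K$, Eq. (4) then yields
$$\int\tfrac12|\nabla\zeta|^2+(Q+U+V*A^2-\mu)\zeta^2=\tfrac12\int A^2|\nabla(\zeta/A)|^2\ge0 .$$
Take for $\zeta$ a dilated bump on a ball $B(z,R)$ that avoids the slab $|x_1|\le R_0$ and its images. We obtain
$$\tfrac12\mu_0\le CR^{-2}+CR^{D-s}+\hat V(0)\sup_{B(z,2R)}A^2 .$$
For a fixed large $R$, it follows that $A\ge c$ somewhere in $B(z,2R)$. Because $A\le C_1\delta$, that point stays a fixed distance from $K$.

Every point of $\Omega$ lies within a bounded distance of such a ball. Since the complement of $K$ is connected, Harnack chains of bounded length give $A\ge c(t)>0$ on $\{\delta\ge t\}$ for each $t>0$. The Hopf lemma then gives $A\ge c_1\delta$ up to $\partial K$. ∎

## APPENDIX B: BOUNDS ON THE VELOCITY

We prove Lemma 2. Write $\varphi=\varphi_A$ and assume $q>0$. The case $q<0$ is symmetric, and $q=0$ is trivial.

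The Lax-Milgram theorem gives $\varphi$, with $\int A^2\nabla\varphi\cdot\nabla\zeta=0$ for every periodic $\zeta$ such that $A\nabla\zeta\in L^2$. No boundary condition is imposed on $\zeta$ at $\partial K$. Taking $\zeta=\zeta(x_1)$ shows that the flux $I=JW^{D-1}$ is the same through every cross section. Taking $\zeta=\varphi-qx_1$ gives
$$qJ|\mathbb T|=\int A^2|\nabla\varphi|^2 .$$
Comparison with the phase $qx_1$ bounds this by $Nq^2$.

For the lower bound, consider the lines parallel to $x_1$ that avoid $B(0,R_0)$. They fill at least half of the cross section. On each of them $A\ge c_1/2$ and $\int|\partial_1\varphi|^2dx_1\ge q^2L$. Hence $c\le J/q\le n$.

For $D=1$ we have $\varphi'=J/A^2$, which completes the proof. Assume from now on that $D\ge2$.

*Step 1: a local estimate.* If $\nabla\cdot(A^2\nabla\xi)=A^2h$ in the above weak sense, then $\xi\in C^1(\overline\Omega)$ and
$$|\nabla\xi(x)|\le C\Big(\min\big\{\operatorname{osc}_{B(x,1)}\xi,\ \|A\nabla\xi\|_{L^2(B(x,1))}\big\}+\sup|h|\Big). \tag{B1}$$
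Away from $K$, this follows from (F3) and the Poincaré inequality.

Near $K$, it is a known type of estimate for degenerate weights [19], and we give a short derivation. Use normal coordinates $(x',t)$ with $t=\operatorname{dist}(x,K)$. The metric is $dt^2+g_{ij}dx'^idx'^j$, and $A^2dx=t^2a\,dx'dt$ with $a\in C^{1/2}$ bounded below.

Put $t=|Y|$ with $Y\in\mathbb R^3$, so that $4\pi t^2dt=dY$ on radial functions. The function $\Xi(x',Y)=\xi(x',|Y|)$ has a square-integrable gradient. It belongs to $H^1$ locally, because $\{Y=0\}$ has codimension three. It satisfies
$$\int a\big(\nabla_Y\Xi\cdot\nabla_YZ+g^{ij}\partial_i\Xi\,\partial_jZ\big)\,dx'dY=-\int a\,hZ\,dx'dY$$
for test functions $Z$ radial in $Y$. Averaging over rotations of $Y$ extends this to all $Z$. The equation is uniformly elliptic with $C^{1/2}$ coefficients, so (F3) gives (B1).

We will also use the maximum principle. On a ball or slab, the extreme values of $\varphi$ occur on the part of the boundary outside $K$. This follows by testing with $(\varphi-\text{const})_\pm$ restricted to that region.

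*Step 2: oscillation on the scale $W$.* Unroll the torus in $x_1$. Let $\ell=L/\lfloor L/W\rfloor\in[W,2W)$, and divide the resulting cylinder into slabs $S_k=\{|x_1-k\ell|\le\ell/2\}$. Each copy of $K$ lies at the center of a slab.

Let $\omega=\max_k\operatorname{osc}_{S_k}\varphi$. The maximum exists by periodicity, and we fix an index $k$ that attains it. On $S^*=S_{k-1}\cup S_k\cup S_{k+1}$, the values of $\varphi$ lie in an interval $[t_1,t_2]$ of length at most $3\omega$.

Let $\tilde\varphi$ be $\varphi$ truncated to $[t_1,t_2]$. It equals $t_1$ far to the left and $t_2$ far to the right. Subtracting a function of $x_1$ with the same limits gives a compactly supported test function. Therefore
$$\int_{S^*}A^2|\nabla\varphi|^2\le\int A^2\nabla\varphi\cdot\nabla\tilde\varphi=I(t_2-t_1)\le3I\omega. \tag{B2}$$

Let $G$ be $S^*$ with balls of radius $W/8$ removed around the three slab centers. On $G$, the amplitude $A$ is bounded above and below. The set $G$ is connected and has Poincaré constant at most $CW$, because its shape after rescaling depends only on $\ell/W\in[1,2)$.

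By the maximum principle, $\omega$ is the oscillation over the two faces of $S_k$. Balls of radius $W/4$ centered on these faces lie in $G$. Applying (F2) to $\varphi$ minus its mean over $G$, and then using (B2), we find
$$\omega^2\le CW^{2-D}\int_G|\nabla\varphi|^2\le CW^{2-D}I\omega .$$
Since $I\le nqW^{D-1}$, we conclude that $\omega\le CWq$, independently of $L$.

*Step 3: descent to the unit scale.* Fix $x$ and let $\omega(r)=\operatorname{osc}_{B(x,r)}\varphi$. Set $r_j=4^{-j-1}W$, so that $\omega(r_0)\le2\omega$. Consider the annuli $r_{j+1}<|x'-x|<r_j$ with $r_{j+1}\ge R_0$. At most two of them meet a copy of $B(0,R_0)$.

On each of the others the equation is uniformly elliptic. Let $\varphi_\pm$ be the maximum and minimum of $\varphi$ on $B(x,r_j)$. Apply the Harnack inequality (F2) to $\varphi_+-\varphi$ and to $\varphi-\varphi_-$ along the connected sphere of radius $r_j/2$, with constant $C_H$. Adding the two inequalities and using the maximum principle gives
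$$\omega(r_{j+1})\le\frac{C_H-1}{C_H+1}\,\omega(r_j).$$
There are at least $\log_4W-C$ such annuli. Hence $\omega(1)\le CW^{-\alpha}\omega$ for some $\alpha\in(0,1)$. Together with Step 2 and (B1), this gives $|\nabla\varphi|\le CW^{1-\alpha}q$. ∎

## APPENDIX C: THE HIGH-BARRIER LIMIT

We prove Theorem 3. In this appendix, constants may depend on $L$ and $W$ but not on $\kappa$. Let $\Sigma$ be the barrier slab, and let $\psi_\pm$ be the traces of $\psi$ on the faces $x_1=\pm d/2$.

*Convergence.* The energy of $\psi$ is at most the hard-wall ground-state energy. Thus $\psi$ is bounded in $H^1$, $\mu$ is bounded, and $\int_\Sigma|\psi|^2\to0$.

A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a hard-wall minimizer. On the connected region $d/2<x_1<L-d/2$, this limit is $e^{i\theta}A$ with $A\in\mathcal D$ and constant $\theta$. By the twisted boundary condition, its phase just to the left of $\Sigma$ is $\theta-\Theta$.

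*Boundary values.* Write (1) as
$$-\Delta\psi+\kappa^2\mathbf 1_\Sigma\psi=w\psi,\qquad w=2(\mu-V*|\psi|^2).$$
Both $w$ and $\nabla w$ are bounded, since the periodized $V$ is bounded. Differentiation in $y$ leaves the left-hand operator unchanged.

Kato's inequality and (F1) bound $|\psi|$ and $|\nabla_y\psi|$ uniformly. Comparison then bounds them by $Ch(x_1)$, where $h$ is the periodic solution of $-h''+\kappa^2\mathbf 1_\Sigma h=1$. Explicitly,
$$\max_\Sigma h=\kappa^{-2}+\frac{L-d}{2\kappa}\coth\frac{\kappa d}2\le\frac C\kappa .$$
So $\kappa\psi_\pm$ are bounded in Lipschitz norm and converge uniformly along a subsequence.

To identify the limits, apply Green's formula on $\Sigma$ to $\psi$ and $\zeta(y)\sinh[\kappa(x_1+d/2)]/\sinh\kappa d$, with $\zeta$ smooth. The volume term is $O(\kappa^{-2})$. Hence
$$\int(\partial_1\psi-\kappa\psi)\big|_{x_1=d/2}\,\zeta\,dy\to0 .$$
Green's formula outside $\Sigma$, together with weak $H^1$ convergence, shows that $\partial_1\psi$ on this face converges weakly to $e^{i\theta}\beta_+$. The other face is treated in the same way. Thus, uniformly in $y$,
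$$\kappa\psi_+\to e^{i\theta}\beta_+,\qquad\kappa\psi_-\to e^{i(\theta-\Theta)}\beta_- . \tag{C1}$$

*Transmission.* Let $u$ solve $(-\Delta+\kappa^2-w)u=0$ in $\Sigma$, with value $g$ on the right face and 0 on the left. Define $\mathcal Tg=\partial_1u$ on the left face.

Split $\psi$ in $\Sigma$ into the two solutions generated by $\psi_-$ and by $\psi_+$. By Green's formula, the first contributes a real number to $\int\bar\psi_-\partial_1\psi\,dy$. Therefore, exactly,
$$JW^{D-1}=\operatorname{Im}\int\bar\psi_-\,\mathcal T\psi_+\,dy. \tag{C2}$$

For $g\ge0$, the maximum principle places $\mathcal Tg$ pointwise between the corresponding functions for the constant potentials $\kappa^2\pm C$. Those operators are the Fourier multipliers $\lambda/\sinh\lambda d$, with $\lambda^2=\kappa^2\pm C+|k_y|^2$. After division by $2\kappa e^{-\kappa d}$, these multipliers are uniformly bounded and tend to 1 for each $k_y$.

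It follows that $\mathcal T/(2\kappa e^{-\kappa d})$ is uniformly bounded on $L^2$ and converges strongly to the identity. This holds first on nonnegative functions and then on all functions by linearity. Inserting (C1) into (C2) gives (8). ∎

## APPENDIX D: THE ENERGY BARRIER

We prove Theorem 4. The idea is to smooth a state without raising its energy and then apply (5). It is related to the comparison of $H^1$ and $C^1$ local minimizers by Brezis and Nirenberg [20].

Consider the imaginary-time evolution
$$\partial_\tau\psi=f:=-(H_\psi-\mu_\psi)\psi .$$
It preserves $N$ and satisfies $dE/d\tau=-2\|f\|^2$. Its nonlinearity is smooth from $H^1$ to $L^2$. Standard semilinear parabolic theory [21] gives global solutions that are smooth in time for $\tau>0$. The time-one map $T$ is continuous from $H^1$ to $C^{1,1/2}$, and it fixes every element of $\mathcal M_q$.

**Claim.** *If $E_b\le1$ is a sufficiently small constant, $E[\psi(0)]\le e(q)+E_b$, and $\psi(1)\in\mathcal G_q$, then $\psi(1)$ is an interior point of $\mathcal G_q$.*

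*Proof of the claim.* By (5), $E[\psi(1)]\ge e(q)$. Hence
$$\int_0^1\|f\|^2d\tau\le E_b/2,\qquad\|\psi(\tau)-\psi(1)\|\le1\quad(0\le\tau\le1).$$
Since $\psi(1)$ is bounded, the $L^2$ norms of $\psi(\tau)$ on unit balls are bounded. So $V*|\psi|^2\le C$, and also $\mu_0\le\mu_\psi\le\mu_1$. By (F1), $|\psi|\le C$ for $1/4\le\tau\le1$.

Differentiating the evolution equation gives
$$\partial_\tau f+(H_\psi-\mu_\psi)f=-2\,(V*\operatorname{Re}\bar\psi f)\,\psi+\dot\mu_\psi\psi, \tag{D1}$$
where
$$N\dot\mu_\psi=-2\|f\|^2+2\int(V*|\psi|^2)\operatorname{Re}\bar\psi f .$$
Because $\operatorname{Re}\langle\psi,f\rangle=0$, Eq. (D1) implies $d\|f\|^2/d\tau\le C\|f\|^2$ for $\tau\ge1/4$. Combined with the integral bound, this gives $\|f\|\le C\sqrt{E_b}$ on $[1/2,1]$.

The right side of (D1) is then bounded pointwise by $C\sqrt{E_b}$, since the periodized $V$ is uniformly bounded in $L^2(\mathbb T)$. By (F1), $\|f(1)\|_{C^1}\le C\sqrt{E_b}$. As $f$ vanishes on $\partial K$, we obtain
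$$|f(1)|\le C\sqrt{E_b}\,\delta\le C'\sqrt{E_b}\,|\psi(1)| .$$

Thus $\psi(1)=Ae^{i\varphi}$ solves $(H_\psi-\mu_\psi)\psi=g\psi$ for a complex function $g$ with $|g|\le C\sqrt{E_b}$. The imaginary part of this equation shows that $\xi=\varphi-\varphi_A$ satisfies
$$\nabla\cdot(A^2\nabla\xi)=-2A^2\operatorname{Im}g .$$
By (5), $\|A\nabla\xi\|^2\le2E_b$. The local estimate (B1) therefore gives $|\nabla\varphi|\le p/2+C\sqrt{E_b}$.

The real part is (4) with $Q=\frac12|\nabla\varphi|^2-\operatorname{Re}g$. For small $E_b$ we have $|Q|\le\mu_0/2$. So $A$ obeys the bounds of Lemma 1, and $\psi(1)$ is an interior point. No constant in this argument depends on $L$, $W$ or $q$. ∎

Now let $\psi^s$, $0\le s\le1$, be a path as in the theorem, with $\psi^0\in\mathcal M_q$ and $\psi^1=\psi$. The set of $s$ for which $T\psi^s\in\mathcal G_q$ contains 0 and is closed. By the claim it is also open, so it is all of $[0,1]$.

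Put $\chi=T\psi$. Then $E[\psi]\ge E[\chi]\ge e(q)$, and
$$\|\psi-\chi\|^2\le\int_0^1\|f\|^2d\tau=\tfrac12\big(E[\psi]-E[\chi]\big).$$
This proves (9).

Orbital stability follows by the argument of Cazenave and Lions [22]. The GP equation is globally well posed in $H^1$ and conserves $E$ and $N$, because its nonlinearity is locally Lipschitz there and $E$ controls the norm.

Suppose that states $\Psi_j(0)$ approach $\mathcal M_q$ in $H^1$, and let $t_j$ be arbitrary times. For large $j$, a normalized straight segment followed by the real-time trajectory is an admissible path to $\Psi_j(t_j)$. The states $\chi_j=T\Psi_j(t_j)$ therefore lie in $\mathcal G_q$ and satisfy
$$E[\chi_j]\to e(q),\qquad\|\Psi_j(t_j)-\chi_j\|\to0 .$$
By (F1), they are precompact in $C^{1,1/2}$. Each limit lies in $\mathcal G_q$ and has energy $e(q)$, so by (5) it lies in $\mathcal M_q$. Convergence in $L^2$ together with convergence of the energy gives convergence in $H^1$. Hence $\operatorname{dist}_{H^1}(\Psi_j(t_j),\mathcal M_q)\to0$. ∎

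## REFERENCES

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); G. V. Chester, Phys. Rev. A **2**, 256 (1970).

[2] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[3] G. Biagioni *et al.*, Nature **629**, 773 (2024).

[4] Y. Pomeau and S. Rica, Phys. Rev. Lett. **72**, 2426 (1994).

[5] C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **98**, 195301 (2007).

[6] N. Sepúlveda, C. Josserand, and S. Rica, Phys. Rev. B **77**, 054513 (2008).

[7] M. Kunimi, Y. Nagai, and Y. Kato, Phys. Rev. B **84**, 094521 (2011); arXiv:1005.3936.

[8] M. Kunimi and Y. Kato, arXiv:1205.2126.

[9] M. Nilsson Tengstrand, P. Stürmer, J. Ribbing, and S. M. Reimann, arXiv:2305.02972.

[10] V. Hakim, Phys. Rev. E **55**, 2835 (1997).

[11] M. Mariş, Proc. Roy. Soc. Edinburgh A **133**, 409 (2003).

[12] D. Arcoya, S. López-Martínez, and M. Martínez-Teruel, arXiv:2612.21901.

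[13] F. Lin and J. Wei, arXiv:1804.09750.

[14] A. Aftalion, X. Blanc, and R. L. Jerrard, Phys. Rev. Lett. **99**, 135301 (2007).

[15] M. Lewin and P. T. Nam, arXiv:2310.03495.

[16] M. Shiffman, J. Rational Mech. Anal. **1**, 605 (1952).

[17] J. Bardeen, Phys. Rev. Lett. **6**, 57 (1961).

[18] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chaps. 3, 8 and 9; G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996), Chaps. VI and VII.

[19] S. Terracini, G. Tortone, and S. Vita, arXiv:2301.00227; C. Zhang, arXiv:2303.04182.

[20] H. Brezis and L. Nirenberg, C. R. Acad. Sci. Paris Sér. I **317**, 465 (1993).

[21] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 3.

[22] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
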